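# Logarithmic shift and field exponent of the activated depinning transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an elastic interface that hops between narrow random wells, with uniform or Arrhenius activation, in any finite dimension $d$. Assuming only the zero-temperature law $v\simeq A(f-f_c)^\beta$, we prove that Arrhenius activation with barrier exponent $\alpha$ is bounded on both sides by force shifts $[(\kappa T/\alpha)\ln(1/T)]^{1/\alpha}$. The lower bound has $\kappa=1/d$. The upper bound has $\kappa=\sigma-1$, where $\sigma$ is the field exponent of uniform activation. We also prove $\sigma\le1+\nu_\parallel$, where $\nu_\parallel$ is the relaxation-time exponent. With the usual identification $\nu_\parallel=\nu z$, this establishes the logarithmic coefficient conjectured by Purrello, Iguain, Kolton and Jagla as an upper bound. With the measured exponents, it also excludes their hyperscaling relation in $d=1$. Finally, we solve a random-neighbor version of the model. There the upper coefficient is attained, and the scaling function is a Lambert function for every $\alpha$.

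## I. Introduction

Magnetic domain walls, contact lines and crack fronts all behave as elastic interfaces driven through frozen disorder [1]. Without noise they move only when the force $f$ exceeds a threshold $f_c$. For $\Delta=f-f_c\to0^+$ the velocity is

$$v_0\simeq A\Delta^\beta,\qquad A,\beta>0, \tag{1}$$

where $\simeq$ means that the ratio tends to one. A temperature $T$ smooths this singularity. The traditional description [2–4] is

$$v_T\simeq T^\psi g(\Delta/T^{\psi/\beta}), \tag{2}$$

which contains both Eq. (1) and $v_T(f_c)\propto T^\psi$.

Purrello, Iguain, Kolton and Jagla [5] tested Eq. (2) on a line moving among narrow wells, and found that it fails for Arrhenius activation. A related difficulty had been noted in Ref. [6]. For barriers that vanish linearly with the force, they proposed

$$v_T\simeq T^\beta g[\Delta/T-\kappa\ln(T/T_0)],\qquad \kappa=2\nu-1+\beta=\nu z. \tag{3}$$

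Here $\nu$ and $z$ are the correlation-length and dynamical exponents, and the last equality is a standard scaling relation. They presented Eq. (3) as a heuristic and expected logarithms in every dimension. For activation at a barrier-independent rate $h$ they found ordinary scaling, $v_h(f_c)\sim h^{\psi_h}$, and argued that

$$\psi_h=\frac{\beta}{(d+z)\nu-\beta}. \tag{4}$$

Kolton and Jagla later found logarithmic corrections in a washboard potential [7]. By contrast, Eq. (2) holds in fully connected models and describes yielding well [2,8,9]. Recent work on creep supports a thermal avalanche length $T^{-\nu}$ [10,11]. In finite dimensions, these results rest on scaling arguments and simulations. Mathematical work has addressed pinning and ballistic motion at zero temperature [12,13].

Here we derive bounds for the model of Ref. [5] in any $d\ge1$ and for any barrier exponent $\alpha>0$. Our only assumption is Eq. (1). Let

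$$\delta_T=[(T/\alpha)\ln(1/T)]^{1/\alpha},\qquad y_+=\max(y,0).$$

We prove that, for every real $s$, as $T\to0$,

$$A\big(s+d^{-1/\alpha}\big)_+^\beta-o(1)\le\frac{v_T(f_c+s\delta_T)}{\delta_T^\beta}\le A\big(s+(\sigma-1)^{1/\alpha}\big)_+^\beta+o(1), \tag{5}$$

and that

$$1+1/d\le\sigma\le1+\nu_\parallel\le4+\beta. \tag{6}$$

The exponents $\sigma$ and $\nu_\parallel$ are defined in Sec. II without any scaling hypothesis. In scaling theory they equal $\beta/\psi_h$ and $\nu z$.

The idea that waiting a time $t$ lowers a threshold by $(T\ln t)^{1/\alpha}$ is familiar [7,14]. Our task is to bound the relevant $t$ for an infinite interacting system. Section III proves the upper bounds and Sec. IV the lower ones. The two coefficients in Eq. (5) are not shown to agree, so we do not prove the full form (3) on a lattice. We do derive it for random neighbors in Sec. V.

## II. Model and preliminary results

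Each site $i\in\mathbb Z^d$ carries an independent Poisson process of wells on the real line, of unit density. Other densities amount to a change of units. Each well has an independent Gaussian threshold $\theta$. Writing $Q(y)=P(\theta>y)$, we use only

$$P(|\theta|>y)\le Ce^{-y/C},\qquad -Q'(y)/Q(y)\le C(1+y_+). \tag{7}$$

Throughout, $C$ denotes a constant that may change from line to line, and lattice distances are $\ell^1$ distances.

The height $u_i(t)$ is always the position of a well. Initially it is the first well above zero. With $\theta_i$ the threshold of the occupied well, the load and the distance to instability are

$$F_i=f+\nabla^2u_i,\qquad x_i=\theta_i-F_i, \tag{8}$$

where $\nabla^2$ is the lattice Laplacian. At each time step, in parallel, site $i$ jumps to its next well with probability $p(x_i)$. For $x<0$ we take $p=1$. For $x\ge0$ we take $p=0$, $p=h$ or $p=e^{-x^\alpha/T}$, and label these cases by subscripts $0$, $h$ and $T$. Equivalently, the site jumps when $\eta_{i,t}>x_i$, with independent noises $\eta\in[0,\infty]$ satisfying $P(\eta>x)=p(x)$.

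Let $X(f,n)$ be the height of the origin at time $n$. We set $v=\limsup\langle X\rangle/n$ and $\underline v=\liminf\langle X\rangle/n$.

Middleton's no-passing rule [15] holds for interfaces that share their wells and noise. A site that is strictly behind its counterpart cannot overtake it in one jump. If the two occupy the same well, the upper interface has the larger load and jumps whenever the lower one does. The order is also preserved if the upper interface has a larger force, or if some of its wells are deleted. Moreover, influence travels at most one lattice spacing per step.

These facts give

$$P[X(f,kn)>ky]\le k(2kn+1)^d\,P[X(f,n)>y], \tag{9}$$

and the same inequality with both signs $>$ replaced by $<$. To see this, compare the interface at each time $jn$ with a copy restarted at the first wells above height $jy$. Then sum the failure probabilities over the $k$ stages and the relevant sites.

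We also need to pass from finite times to the asymptotic velocity. For $0<\varepsilon\le1$ let $H=\varepsilon^{-3}\ln^{25}n$. The Appendix proves that, for large $n$ and $y\ge0$,

$$P[X(f,n)\le y]\ge\tfrac14\ \Longrightarrow\ v(f-\varepsilon)\le\Big(1+\frac C{\ln n}\Big)\frac yn+\frac{CH}n, \tag{10a}$$

$$P[X(f,n)\ge y]\ge\tfrac14\ \Longrightarrow\ \underline v(f+\varepsilon)\ge\Big(1-\frac C{\ln n}\Big)\frac yn-\frac{CH}n. \tag{10b}$$

These bounds are uniform in $f$, $\varepsilon$ and the activation rule. Taking $y$ to be a median and $n\to\infty$ gives $v(f)\le\underline v(f')$ for $f<f'$. Our results therefore hold for either definition of the velocity.

We call a probability *negligible* if it decays faster than every power of $n$, and we write $\ell=\ln^4n$. By Eq. (7), all thresholds that can affect $X(f,n)$ satisfy $|\theta|\le\ell$, except with negligible probability.

We now define the two exponents. The exponent $\nu_\parallel$ is the infimum of the $a>0$ such that, with $n=\lceil\Delta^{-a}\rceil$,

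$$P\big[X_0(f_c+\Delta,n)>(1+\rho)\,n\,v_0(f_c+\Delta)\big]\ \text{is negligible for every }\rho>0. \tag{11}$$

It measures how long an initially flat interface runs faster than in the steady state. In scaling theory this time is $\Delta^{-\nu z}$. We use $\nu_\parallel=\nu z$ only when comparing with Ref. [5].

The exponent $\sigma$ is the infimum of the $c>0$ such that $v_h(f_c+\Delta)\simeq v_0(f_c+\Delta)$ when $h=\Delta^c$. If $v_h(f_c)=h^{\psi_h+o(1)}$, monotonicity in $f$ gives $\psi_h\ge\beta/\sigma$. Equality holds under the scaling form used in Ref. [5].

## III. Upper bounds on the rounding

### A. Uniform activation

We first show that uniform activation during $n$ steps is no stronger than a force of order $hn\ell$. For bounded $f$ and $hn<1$ there is a coupling in which

$$(1-hn)\,X_h(f,n)\le X_0(f+2hn\ell,n), \tag{12}$$

except with negligible probability.

Give each well its own noise sequence, indexed by time. This does not change the law of the motion. Delete every well whose sequence contains an activation before time $n$. Wells are thus deleted independently, with a probability $q\le hn$. By no-passing, the zero-temperature interface in the thinned landscape stays ahead of the activated one.

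Now multiply all heights in the thinned landscape by $1-q$. This restores a Poisson process of unit density. For the rescaled interface $\tilde u$, the condition for a jump becomes

$$f+q(\theta-f)+\nabla^2\tilde u>\theta.$$

When $\theta\le\ell$ and $|f|\le\ell$, the extra force is at most $2hn\ell$. A second use of no-passing proves Eq. (12).

Take $h=\Delta^c$ with $c>1+\nu_\parallel$, and choose $a<c-1$ satisfying Eq. (11). Fix $\rho>0$, and set $\Delta'=(1+2\rho)\Delta$ and $n=\lceil\Delta'^{-a}\rceil$. Since $hn\ell=o(\Delta)$, Eqs. (11) and (12) give

$$X_h\big(f_c+(1+\rho)\Delta,n\big)\le(1+2\rho)\,n\,v_0(f_c+\Delta'),$$

except with negligible probability.

Apply Eq. (9) with $k=\lceil\Delta^{-4-\beta}\rceil$, and then Eq. (10a) at time $kn$ with $\varepsilon=\rho\Delta$. The additive error is $o(\Delta^\beta)$, so

$$v_h(f_c+\Delta)\le[(1+2\rho)^{1+\beta}+o(1)]A\Delta^\beta.$$

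Since $\rho$ is arbitrary and $v_h\ge v_0$, we conclude that

$$\sigma\le1+\nu_\parallel,\qquad\psi_h\ge\frac\beta{1+\nu_\parallel}. \tag{13}$$

The Appendix shows that $\nu_\parallel\le3+\beta$, so $\sigma$ is finite.

With $\nu_\parallel=\nu z$, Eqs. (4) and (13) are compatible only if $d\nu-\beta\le1$. The measured exponents in $d=1$ are $\nu=1.333(7)$, $\beta=0.245(6)$ and $z=1.433(7)$ [16]. They give $\nu-\beta=1.088\pm0.013$, even with the errors added linearly. **These values therefore exclude Eq. (4).** The numerical difference is small, $\psi_h\ge0.084$ against $0.082$, so the good data collapse in Ref. [5] is not surprising.

The origin of the discrepancy can be seen at the level of scaling theory. For absorbing transitions $\sigma=d\nu+\nu_\parallel-\beta'$, where $\beta'$ is the survival exponent [17]. Equation (4) uses $\beta'=\beta$, a symmetry of directed percolation. Equation (13) instead requires $\beta'\ge d\nu-1$.

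### B. Arrhenius activation

From here to the end of Sec. IV we set

$$b=T^{1/\alpha},\qquad\delta=\kappa^{1/\alpha}\delta_T,\qquad n=\lceil b^{-4-\beta}\rceil,$$

with $\kappa>0$ a free parameter. Thus $p(\delta)=b^\kappa$. With $\varepsilon=b$, the error $H/n$ in Eq. (10) is $o(b^\beta)$.

We show that Arrhenius activation is dominated by a shift $\delta$ together with a weak uniform activation. Up to a negligible term, uniformly in $y$,

$$P[X_T(f,n)\ge y]\le P[X_h(f+\delta,n)\ge y],\qquad h=b^{1+\kappa+o(1)}. \tag{14}$$

A direct comparison of jump probabilities would only give $h=b^\kappa$. The extra factor $b$ comes from averaging over the threshold.

Fix the well positions, and again give each well its own noise sequence. Besides the Arrhenius rule, consider a second rule. Under it, a well is left when $F+\delta>\min(\theta,\ell)$ or when an activation of probability $h$ occurs. We switch the finitely many relevant wells from the first rule to the second, one at a time. Every intermediate system obeys no-passing.

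Consider one switch, and fix the thresholds and noises of all other wells. If the site never left the chosen well, it would arrive at a definite time and then feel a definite nondecreasing load. The actual trajectory agrees with this one until the well is left. By no-passing, $X$ is a nonincreasing function of the exit time. It therefore suffices to show that the second rule makes this time stochastically earlier.

Consider the first $k$ attempts to leave, let $F$ be the load at the last of them, and put $\bar F=F+\delta$. Under the second rule the survival probability is $Q(\bar F)(1-h)^k$ if $\bar F\le\ell$, and zero otherwise.

For the Arrhenius rule, write $\eta'=(\eta-\delta)_+$ and let $M$ be the largest of the $k$ values of $\eta'$. The site survives whenever $\theta\ge\bar F+M$. For $\bar F\le\ell$, Eq. (7) bounds its survival probability below by

$$\langle Q(\bar F+M)\rangle\ge Q(\bar F)\big\langle e^{-C(1+\ell+M)M}\big\rangle\ge Q(\bar F)\,e^{-kC\langle(1+\ell+\eta')\eta'\rangle}. \tag{15}$$

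The last step bounds a maximum by a sum and uses Jensen's inequality. Since $e^{-h}\ge1-h$, the choice $h=C\langle(1+\ell+\eta')\eta'\rangle$ gives the required ordering. Moreover,

$$\langle\eta'^m\rangle=m\int_\delta^\infty(x-\delta)^{m-1}e^{-x^\alpha/T}dx=b^{m+\kappa+o(1)}.$$

The cap on the thresholds matters only with negligible probability, so Eq. (14) follows.

Take $y$ to be a median of $X_T(f,n)$. Equations (10) and (14) give

$$v_T(f-b)\le[1+o(1)]\,v_h(f+\delta+b)+o(b^\beta).$$

Now choose $\kappa>(\sigma-1)_+$, $f=f_c+s\delta_T+b$ and any $s'>(s+\kappa^{1/\alpha})_+$. For small $T$ the force on the right is below $f_c+s'\delta_T$, and $h\le(s'\delta_T)^c$ for some $c>\sigma$. By the definition of $\sigma$ and monotonicity in $h$,

$$v_T(f_c+s\delta_T)\le[1+o(1)]\,A(s'\delta_T)^\beta.$$

Letting $s'$ and $\kappa$ decrease to their limits proves the upper bound in Eq. (5), with $(\sigma-1)_+$ in place of $\sigma-1$. We will see below that $\sigma>1$.

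## IV. Activated motion close to the threshold

### A. Delays caused by activated hops

The thermal interface can imitate a zero-temperature interface driven by $f+\delta$, provided it waits whenever $0\le x_i<\delta$. We call such a space-time point *late*. A single wait can last of order $b^{-\kappa}$ steps. We show that for $\kappa<1/d$ these waits nevertheless cost a vanishing fraction of the time.

A *path* is a sequence $(i_t,t)$, $0\le t<n$, with $|i_{t+1}-i_t|\le1$ and $i_{n-1}=0$. Let $D$ be the largest number of late points on a path. In a common landscape,

$$X_T(f,n)\ge X_0(f+\delta,n-D). \tag{16}$$

To prove this, define local clocks by $c_i(0)=0$ and

$$c_i(t+1)=\min_{|j-i|\le1}c_j(t)+\mathbf 1[(i,t)\text{ is not late}].$$

Then $c_0(n)=n-D$. Let $u$ be the thermal interface and $u'$ the zero-temperature one. We show by induction that $u'_i(c_i(t))\le u_i(t)$.

Let $m$ be the minimum in the recursion, so that $u'_j(m)\le u_j(t)$ for $|j-i|\le1$. If $(i,t)$ is late, nothing more is needed. If $u'_i(m)<u_i(t)$, one jump cannot reverse the order. In the remaining case the two sites share a well, and a jump of $u'$ implies $x_i(t)<\delta$. Since the point is not late, $x_i(t)<0$ and $u$ jumps too. This proves Eq. (16).

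It remains to bound $D$. The load never decreases during a stay in a well, so the late times of a stay form an interval, which we call an *episode*. Each late step ends its episode with probability at least $b^\kappa$. Except with negligible probability, all episodes that a path can meet therefore last at most $R=\ell b^{-\kappa}=o(n)$ steps and have $F\le\theta\le\ell$.

Fix a power of two $r\le R$, and consider the episodes with length in $[r,2r)$. Each contains a multiple of $r$. At these multiples we inspect every site. We *flag* the point if the site is late, has $F\le\ell$, and was not found late at an earlier inspection in the same well.

Any $k$ prescribed points are all flagged with probability at most $q^k$, where $q=C\ell\delta$. To see this, condition on the well positions and the noise. Run the dynamics while revealing only the jumps and the results of the inspections. Each revelation concerns a single threshold, so the thresholds remain conditionally independent.

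For an occupied well not yet found late, the accumulated information is just a lower bound on $\theta$. Indeed, not jumping means $\theta\ge F+\eta$, and being neither late nor unstable means $\theta\ge F+\delta$. The conditional probability of a flag is then at most $1-Q(F+\delta)/Q(F)\le q$. Successive conditioning gives $q^k$.

We now count, as for greedy lattice paths [18]. Extend each path by letting it rest at the origin until time $2n$. Call an inspection time *bad* if a point flagged at that time lies within distance $2r$ of the path. Every late point of the path in the present class is less than $2r$ steps from a bad time. Each bad time thus accounts for at most $4r$ late points.

Suppose a path has $k$ bad times $t_1<\dots<t_k$, with flagged sites $j_1,\dots,j_k$. Put $t_{k+1}=2n$ and $j_{k+1}=0$. All time gaps are at least $r$, so

$$|j_{m+1}-j_m|\le5(t_{m+1}-t_m).$$

There are at most $(2en/rk)^k$ choices of times. Given the times, there are at most $\prod_m[11(t_{m+1}-t_m)]^d\le(22n/k)^{dk}$ choices of sites. Hence the probability that some path has $k$ bad times is at most

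$$\big[C(q/r)(n/k)^{d+1}\big]^k.$$

For $k=\lceil C'n(q/r)^{1/(d+1)}\rceil$ with $C'$ large, this is below $2^{-k}$. It is negligible because $k\ge nb\ge n^{1/2}$. Summing $4rk$ over the powers of two gives, except with negligible probability,

$$D/n\le C(qR^d)^{1/(d+1)}=b^{(1-\kappa d)/(d+1)+o(1)}\to0. \tag{17}$$

### B. Velocity at the threshold

By Eqs. (16) and (17), there is a deterministic $n_1\simeq n$ such that $X_T(f,n)\ge X_0(f+\delta,n_1)$ with probability tending to one. Applying Eq. (10) at a median of the latter variable gives

$$v_0(f+\delta-b)\le[1+o(1)]\,\underline v_T(f+b)+o(b^\beta).$$

Set $f=f_c+s\delta_T-b$, use Eq. (1), and let $\kappa$ increase to $1/d$. This proves the lower bound in Eq. (5). Comparing it with the upper bound at $s=0$ gives $\sigma\ge1+1/d$, which completes Eqs. (5) and (6).

At the critical force we obtain

$$d^{-\beta/\alpha}-o(1)\le\frac{v_T(f_c)}{A[(T/\alpha)\ln(1/T)]^{\beta/\alpha}}\le\nu_\parallel^{\beta/\alpha}+o(1). \tag{18}$$

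No pure power of $T$ satisfies these bounds. Since Eq. (1) is itself part of the standard scaling hypothesis, **Eq. (2) fails for this model for every $\psi$ and in every finite dimension.**

For $\alpha=1$, Eq. (3) with $g(x)\simeq Ax^\beta$ predicts that the ratio in Eq. (18) tends to $(\nu z)^\beta$. This is exactly our upper bound. With the measured exponents in $d=1$, Eq. (18) confines the ratio asymptotically between $1$ and about $1.17$.

We expect the upper bounds to be sharp, for the following heuristic reasons. Tilt symmetry [19] suggests a mean avalanche size $|\Delta|^{-2\nu}$ below threshold. Then $v_h\sim h|\Delta|^{-2\nu}$, which gives $\sigma=\beta+2\nu=1+\nu z$. Likewise, if the relaxation time is the only diverging time scale, all much shorter waits should be harmless, which gives $\kappa=\nu z$. We have not proved either equality on the lattice.

## V. Exact scaling function for random neighbors

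We now consider a mean-field version that keeps the finite size of the load increments. Time is continuous and all thresholds are zero, so the disorder lies in the well spacings. A site with load $F$ jumps at rate $r(F)=p(-F)$, over an exponential distance $\lambda$ of unit mean. It loses load $K\lambda$, and each of $K$ randomly chosen sites gains $\lambda$. The mean load is $f$.

We define the infinite system by its kinetic equation, in which a site receives increments at rate $Kv$, with $v=\langle r\rangle$. In a steady state with load density $P$, the upward and downward fluxes through each level $F$ are equal:

$$J(F)=Kv\int_{-\infty}^FP(y)e^{-(F-y)}dy=\int_F^\infty r(y)P(y)e^{-(y-F)/K}dy.$$

Differentiating gives $J'=KvP-J=J/K-rP$. Hence

$$P=\frac{(1+1/K)J}{Kv+r},\qquad\frac{J'}J=\frac{v-r}{Kv+r},\qquad f=\frac{\int FJ\,dF}{\int J\,dF}-1. \tag{19}$$

The last identity follows from the first two moments of $KvP=J'+J$. The solution is normalizable for $r(-\infty)<v<1$, and then $\langle r\rangle=v$ holds automatically. Since $J'/J$ increases with $v$ at every $F$, so does $f$. The velocity is therefore unique at a given force.

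For uniform activation, $J$ is exponential on each half-line. Its decay length is $(Kv+h)/(v-h)$ on the left and $(1+Kv)/(1-v)$ on the right. Equation (19) gives $f_c=-K$ and

$$\frac\Delta{K+1}=\frac v{1-v}-\frac h{v-h}. \tag{20}$$

Thus $\beta=1$, $A=1/(K+1)$ and $\sigma=2$.

For Arrhenius activation, introduce a random variable $Y\ge0$ with

$$P(Y>x)=\frac{(1+Kv)\,p(x)}{Kv+p(x)}.$$

Equation (19) integrates to

$$\ln J=F/K-\gamma\langle(F+Y)_+\rangle+\text{const},\qquad\gamma=\frac{K+1}{K(1+Kv)}.$$

The zero-temperature solution at the same velocity is $J_0=e^{F/K-\gamma F_+}$. Therefore

$$J(F)\propto J_0(F+\langle Y\rangle)\,e^{-U(F)},\qquad U=\gamma\big[\langle(F+Y)_+\rangle-(F+\langle Y\rangle)_+\big].$$

Convexity gives $U\ge0$, and direct integration gives $\int U\,dF=\gamma\,\mathrm{Var}(Y)/2$. For $v\le1/2$, both $J_0$ and $FJ_0$ are uniformly bounded, and $\int J_0\ge K$. The factor $e^{-U}$ thus changes the mean load by $O(\mathrm{Var}\,Y)$ when the variance is small, so

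$$\Delta=\frac{(K+1)v}{1-v}-\langle Y\rangle+O(\mathrm{Var}\,Y). \tag{21}$$

Define a shift $\delta_*$ and a width $w$ by

$$w=\frac T{\alpha\delta_*^{\alpha-1}},\qquad e^{-\delta_*^\alpha/T}=KAw, \tag{22}$$

taking the largest root. As $T\to0$, we have $\delta_*\simeq\delta_T$ and $w\simeq\delta_T/\ln(1/T)$.

Put $v=Awg$ with $g>0$ fixed. By its definition, $Y$ satisfies

$$Y^\alpha/T=\delta_*^\alpha/T-\ln g+G,$$

where $G$ is a standard logistic variable conditioned on $G>\ln(Kv)$. The logistic law has zero mean and exponential tails. Hence $\langle Y\rangle=\delta_*-w\ln g+o(w)$ and $\mathrm{Var}\,Y=O(w^2)$. Equation (21) becomes

$$(\Delta+\delta_*)/w=g+\ln g+o(1).$$

Monotonicity allows us to invert this relation. At fixed $(\Delta+\delta_*)/w$,

$$v_T\simeq A\,w\,W\big(e^{(\Delta+\delta_*)/w}\big), \tag{23}$$

where $W$ is the Lambert function. The same scaling function applies for every $\alpha$. The shift has coefficient $\kappa=1=\sigma-1$, as in the upper bound of Eq. (5).

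For $\alpha=1$, Eq. (23) reads

$$v_T\simeq AT\,W\big(e^{\Delta/T-\ln(T/T_0)}\big),\qquad T_0=1+1/K.$$

This is Eq. (3) with the mean-field exponents $\beta=1$ and $\nu=1/2$. An equation of state that adds a flow term to a logarithmic one was proposed as an interpolation in Appendix B of Ref. [7]. Here it follows from the dynamics.

The logarithm therefore coexists with mean-field exponents. Our expansion requires $w$ to be small compared with one load increment. That regime is absent in a fully connected model, where the increments are infinitesimal.

## VI. Conclusions

For an interface among narrow random wells, we have bounded the Arrhenius velocity between two shifted copies of the zero-temperature curve, with explicit coefficients. This proves the logarithmic correction anticipated in Ref. [5] for every finite dimension and barrier exponent. It also links thermal and uniform activation through $\kappa\le\sigma-1\le\nu_\parallel$. With the measured exponents, the second inequality excludes the hyperscaling relation (4) in one dimension.

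For random neighbors we obtained the complete scaling function. That solution suggests the finite-dimensional form $v_T\simeq w^\beta g[(\Delta+\delta_*)/w]$, with $w=T/(\alpha\delta_*^{\alpha-1})$ and $e^{-\delta_*^\alpha/T}\propto w^{\nu z}$. This remains a conjecture. Its leading behavior would follow if the delay estimate of Sec. IV could be extended from $\kappa<1/d$ to $\kappa<\nu_\parallel$.

## Appendix: Velocity from finite times

### 1. Concentration

Let $\mu=1/\ln n$ and $n'=\lceil(1+3\mu)n\rceil$. We prove that, for large $n$, every real $y$ and every nonincreasing $p$,

$$\min\big\{P[X(f,n)\ge y],\ P[X(f+\varepsilon,n')\le y-H]\big\}\le e^{-\ln^2n}. \tag{A1}$$

The proof combines Marton's coupling [20] with statistical tilt symmetry [19]. That symmetry was used to obtain concentration for ground states in Ref. [21].

*Two interfaces.* A leader $u$ starts above height zero with force $f$. At each step, with probability $2\mu$, all its sites stay idle. A follower $u'$ starts above height $H/2$ with force $f+\varepsilon$ and is never idle. We consider only the cone $|i|\le n'-t$.

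Call a run *regular* if all thresholds it meets in the cone satisfy $|\theta|\le\ell$ and if, for every site and time interval in the cone, it satisfies the relevant line of

$$\begin{aligned}u_i(t_1)-u_i(t_0)&\le\frac1{1+\mu}\sum_{t=t_0}^{t_1-1}p(x_i(t))+\ell,\\ u'_i(t_1)-u'_i(t_0)&\ge\frac1{1+\mu}\sum_{t=t_0}^{t_1-1}p(x'_i(t))-\ell.\end{aligned} \tag{A2}$$

For the leader we also require initial heights at most $\ell$, and at least $n$ steps that are not idle.

Each jump has a fresh exponential length. An increment $\xi$ with conditional jump probability $\pi$ therefore satisfies $\langle e^{\pm\mu\xi}\rangle\le\exp[\pm\pi\mu/(1\mp\mu)]$. Since $(1-2\mu)/(1-\mu)\le1/(1+\mu)$, the exponential Markov inequality shows that each bound in Eq. (A2) fails with probability at most $e^{-\mu\ell}$. Equation (7) and standard exponential and binomial tails control the other conditions. A run is thus irregular with probability at most $n^Ce^{-\ln^3n}$.

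Suppose Eq. (A1) is false. Then the events

$$\mathcal A=\{\text{leader regular},\ u_0(n')\ge y\},\qquad\mathcal B=\{\text{follower regular},\ u'_0(n')<y\}$$

both have probability at least $\frac12e^{-\ln^2n}$. Fix a pattern of idle steps for which this remains true of $\mathcal A$.

*Coupling.* Let layer $k$ consist of the wells, thresholds and noises at the sites of the cone whose first coordinate is $\pm k$. The layers are independent, and the law of each is invariant under a vertical shift.

We sample a leader conditioned on $\mathcal A$ and a follower conditioned on $\mathcal B$, one layer at a time. At layer $k$ we couple the two conditional laws so as to maximize the probability that the follower's layer equals the leader's shifted by $\varphi_k$. Put $\chi_k=0$ if they match and $\chi_k=1$ otherwise. The shifts are defined by

$$\varphi_0=0,\qquad\varphi_{-1}=\varphi_1,\qquad\varphi_{k+1}-2\varphi_k+\varphi_{k-1}=B\chi_k-\varepsilon,$$

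with $B=(8d+2)\ell$. Note that $\varphi_k$ is known before layer $k$ is sampled.

Each conditioned law has relative entropy at most $2\ln^2n$ with respect to the original one. Let $d_k$ be the total variation distance between the conditional and original laws of the leader's layer $k$. The chain rule and Pinsker's inequality give $\sum_k\langle d_k^2\rangle\le\ln^2n$. The same holds for the follower's distances $d'_k$.

By shift invariance, a mismatch has conditional probability at most $d_k+d'_k$. Hence $N_k=\sum_{j<k}\chi_j$ satisfies $\langle N_k\rangle\le2\sqrt k\ln n$. Summing $N_k/\sqrt k$ over powers of two shows that some outcome has $N_k\le C\sqrt k\ln^2n$ for all relevant $k$. For that outcome,

$$\varphi_k\le Ck^{3/2}\ln^6n-\varepsilon k^2/2\le C\varepsilon^{-3}\ln^{24}n\le H/2-5\ell.$$

*Comparison.* For a site $i$ in layer $k$, define the lead $L_i=u'_i-u_i-\varphi_k$. Initially $L_i\ge4\ell$. Suppose all leads in the cone are nonnegative up to time $t$. Then, up to that time,

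$$F'_i-F_i\ge B\chi_k-2dL_i.$$

In a matched layer, no-passing gives $L_i(t+1)\ge0$.

In an unmatched layer, $L_i\le4\ell$ implies $F'_i-F_i\ge2\ell$, and hence $p(x'_i)\ge p(x_i)$. Apply Eq. (A2) from the last time, not after $t$, at which $L_i\ge4\ell$. Only the first term of the sums can favor the leader, so $L_i(t+1)\ge4\ell-2\ell-1\ge0$.

By induction, $u'_0(n')\ge u_0(n')\ge y$. This contradicts $\mathcal B$ and proves Eq. (A1).

### 2. Iteration

We now combine concentration with restarts, as in quantitative homogenization [22]. Assume the hypothesis of Eq. (10b), and start from $(n_0,f_0,y_0)=(n,f,y)$. Define

$$\varepsilon_j=2^{-j-1}\varepsilon,\qquad H_j=\varepsilon_j^{-3}\ln^{25}n_j,$$

$$f_{j+1}=f_j+\varepsilon_j,\qquad n_{j+1}=n_jn'_j,\qquad y_{j+1}=n_j(y_j-H_j).$$

If $P[X(f_j,n_j)\ge y_j]\ge1/4$, then Eqs. (A1) and (9) give, for every $k\le n_j^4$,

$$P\big[X(f_{j+1},kn'_j)<k(y_j-H_j)\big]\le n_j^Ce^{-\ln^2n_j}.$$

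The choice $k=n_j$ continues the induction. The other values of $k$, with monotonicity in time, cover all times between $n_{j+1}$ and $n_{j+2}$. Furthermore,

$$\frac{y_{j+1}}{n_{j+1}}=\frac{y_j-H_j}{n'_j},\qquad\prod_j\frac{n'_j}{n_j}\le1+\frac C{\ln n},\qquad\sum_j\frac{H_j}{n_j}\le\frac{CH}n.$$

Since $X\ge0$ and $f_j\le f+\varepsilon$, Eq. (10b) follows.

For Eq. (10a), replace $n'_j$ by the largest integer $m_j$ with $m'_j\le n_j$, and reverse the signs of $\varepsilon_j$ and $H_j$ in the recursion. Equation (A1) at time $m_j$ then controls the upper tail, and the same iteration applies. Exceptional events do not affect the limiting mean, because $X(f,t)$ is at most a sum of $t+1$ unit exponentials.

Finally we show that $\nu_\parallel\le3+\beta$. Take $a>3+\beta$, $n=\lceil\Delta^{-a}\rceil$ and $\varepsilon=\rho\Delta$, so that $H=o(n\Delta^\beta)$. Let $y$ be a median of $X_0(f_c+\Delta+\varepsilon,n')$. Equations (10b) and (1) give

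$$y\le[(1+2\rho)^\beta+o(1)]\,n\,v_0(f_c+\Delta).$$

By Eq. (A1), $X_0(f_c+\Delta,n)$ exceeds $y+H$ only with negligible probability. Since $\rho$ is arbitrary, Eq. (11) holds.
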